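\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\dani}{\widetilde{\Omega}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{A Single $NK$-group Detects Smoothness for Toric Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

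\begin{document}

\begin{abstract}
Haesemeyer and Henderson-Walshe proved that a $K_2$-regular affine toric variety in characteristic zero is smooth. We prove that a singular toric variety has $NK_n\neq 0$ for every $n\geq 2$. The variety need not be affine, and the ground field may be replaced by any non-zero commutative ring. We also find all normal positive affine monoids $S$ and all degrees $n$ for which $K_n(A[S])=K_n(A)$ holds for some non-zero commutative ring $A$.
\end{abstract}

\maketitle

\section{Introduction}

The failure of homotopy invariance in the $K$-theory of a scheme $X$ is measured by Bass' groups $NK_n(X)=\coker\left(K_n(X)\to K_n(X\times\mathbb{A}^1)\right)$. They vanish when $X$ is regular, and one would like to know how few of them suffice to detect a singularity. The usual hypothesis is $K_n$-regularity, which entails the vanishing of $NK_m(X)$ for \emph{all} $m\leq n$. Vorst \cite{Vorst} conjectured that a $K_{d+1}$-regular affine variety of dimension $d$ is regular; see \cite{CHW} for the proof in characteristic zero and \cite{KST} for perfect fields of positive characteristic.

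In characteristic zero, far less is needed for several classes of affine varieties. Shen \cite{Shen} showed that $K_2$-regularity implies smoothness for local complete intersections. Haesemeyer and Henderson-Walshe \cite{HHW} proved the same for toric varieties, with $K_1$-regularity sufficing in the simplicial case. Satriano and Shen \cite{SS} extended the last statement to finite quotient singularities. They also constructed singular \emph{projective} varieties with quotient singularities that are $K_n$-regular for every $n$, so the question is not a local one.

Here we show that, for toric varieties, any one of the groups $NK_n$ with $n\geq 2$ detects smoothness. We make no assumption on the fan or on the coefficients. Write $X_A(\Delta)$ for the toric scheme over a ring $A$ defined by a fan $\Delta$.

\begin{theorem}\label{thm:NK-intro}
Let $\Delta$ be a fan which is not smooth, and let $A$ be a non-zero commutative ring. Then $NK_n(X_A(\Delta))\neq 0$ for every $n\geq 2$. If $\Delta$ is simplicial, this also holds for $n=1$.
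\end{theorem}

This contains both theorems of \cite{HHW}. The statement in degree $n$ is not a formal consequence of the statements in lower degrees, since in general $NK_n=0$ does not imply $NK_{n-1}=0$ \cite{CHWW-Bass}. Both ranges are optimal. Over a field, affine toric varieties have $NK_n=0$ for $n\leq 0$ by work of Gubeladze (see \cite{Gub-survey}), and Krishna and Sarwar \cite{KS} showed that the cone $x_1x_2=x_3x_4$ is $K_1$-regular in characteristic zero.

For the algebra $A[S]$ of a positive affine monoid there is a finer invariant, the direct summand $K_n(A[S])/K_n(A)$ of $NK_n(A[S])$. Gubeladze \cite{Gub95} proved that it is non-zero when $n=1$, the ring $A$ is regular and $S$ is simplicial but not free. He asked whether $K_1$ detects freeness in general, and \cite{KS} answered this negatively. For normal monoids we settle the question in every degree.

\begin{theorem}\label{thm:K-intro}
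Let $S=\sigma^\vee\cap M$, where $\sigma$ is a full-dimensional cone which is not smooth, and let $n\geq 1$. Then $K_n(A)\to K_n(A[S])$ fails to be surjective for every non-zero commutative ring $A$, unless one of the following holds:
\begin{enumerate}
\item[(i)] $n=1$, and for each $m\in S$ the irreducible elements dividing $m$ have the same linear span as the smallest face of $\sigma^\vee$ containing $m$;
\item[(ii)] $n$ is even and $S$ is the monoid of the surface $x_1x_2=x_3^a$ for some $a\geq 2$;
\item[(iii)] $n$ is odd and $S$ is the monoid of the threefold $x_1x_2=x_3x_4$.
\end{enumerate}
In these three cases the map is an isomorphism for $A=\QQ$.
\end{theorem}

The argument of \cite{HHW} compares K\"ahler differentials with those of Danilov. We use this comparison only for the last sentence of Theorem \ref{thm:K-intro}. The non-vanishing statements have three other ingredients. The first is the self-intersection formula in $\mathbb{G}_m$-equivariant $K$-theory, used in the manner of Thomason's concentration theorem \cite{Thomason}. The second is a choice of one-parameter subgroup whose fixed locus, cut out by a Koszul complex, retracts onto a truncated polynomial algebra or an exterior algebra. The third is the analysis of the topological cyclic homology of such algebras by Hesselholt and Madsen \cite{HM1,HM2}, in the form given to it by Speirs \cite{Speirs}. The method depends on the torus, and it does not decide whether every $K_2$-regular affine variety is regular.

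Section \ref{sec:preliminary} fixes notation and recalls what we need about Hilbert bases and trace methods. Section \ref{sec:structural} contains the equivariant arguments, which reduce the problem to certain small test rings, and section \ref{sec:test} constructs $K$-theory classes for those rings. Theorem \ref{thm:NK-intro} is proved in section \ref{sec:fans}, along with a corollary for toroidal singularities. Theorem \ref{thm:K-intro} is proved in section \ref{sec:monoids}.

All rings are commutative, all cones are rational, polyhedral and strongly convex, and all fans are finite. As in \cite{HHW}, toric varieties are normal. A dg ring is strictly graded-commutative and lives in homological degrees $\geq 0$; its $K$-theory is that of its perfect modules.

\section{Preliminaries and Notation}\label{sec:preliminary}

Let $N$ and $M$ be dual lattices, let $\sigma$ be a full-dimensional cone in $N_\RR$, and put $S=\sigma^\vee\cap M$. The monoid $S$ is free exactly when $\sigma$ is smooth. We write $\chi^m\in A[S]$ for the monomial of $m\in S$, and $m'\leq m$ if $m-m'\in S$. The smallest face of $\sigma^\vee$ containing $m$ is denoted $\Gamma(m)$. The Hilbert basis $H$ is the finite set of irreducible elements of $S$; it generates $S$. We call $h\in H$ \emph{extremal} if $\Gamma(h)$ is a ray.

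\begin{definition}
A \emph{factorisation} of $m\in S$ is an element $\alpha\in\NN^H$ with $\sum\alpha_hh=m$. Its support is $\supp\alpha=\{h\mid\alpha_h\neq0\}$. A \emph{relation of degree $m$} is a pair $(\alpha,\beta)$ of distinct factorisations of $m$ such that $\alpha$ is the only factorisation of $m$ whose support meets $\supp\alpha$.
\end{definition}

\begin{lemma}\label{lemma: hilbert}
With this notation, the following hold.
\begin{enumerate}
\item[(a)] A line in $M_\QQ$ through the origin contains at most one element of $H$. A plane through the origin contains at most two extremal elements.
\item[(b)] Suppose that $S$ is not free, and let $m$ be minimal among the elements with more than one factorisation. Then any two distinct factorisations of $m$ form a relation. If all elements of $H$ are extremal, then $\QQ m\cap H=\emptyset$, so both supports have at least two elements.
\item[(c)] Let $h\in H$ be non-extremal. There is an integer $a\geq2$ such that $jh$ has a unique factorisation for $0\leq j<a$, while $ah$ has a factorisation $\beta$ with $h\notin\supp\beta$.
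\end{enumerate}
\end{lemma}
\begin{proof}
(a) The cone $\sigma^\vee$ contains no line, and irreducible elements are primitive because $S$ is saturated. Among three distinct elements of $H$ in a plane, one is a positive combination of the other two, so it is not extremal.

(b) If two distinct factorisations of $m$ both involved $h$, then $m-h$ would have two factorisations. A lattice point on an extremal ray has only one factorisation, since all its summands lie on that ray.

(c) Some multiple of $h$ is a sum of extremal elements. Let $a$ be least such that $ah$ has a second factorisation $\beta$. Then $a\geq2$ because $h$ is irreducible, and $h\notin\supp\beta$ by minimality.
\end{proof}

We will detect $K$-theory classes on the following dg rings.

\begin{definition}
An \emph{odd test ring} is a ring $\Lambda=\ZZ[x]/(x^a)$ with $a\geq2$. The \emph{even test ring} is the exterior algebra $\Lambda=\ZZ[\xi]=\ZZ\oplus\ZZ\xi$, with $\xi$ in homological degree $1$ and zero differential. Let $z$ denote the generator $x$ or $\xi$. For a field $k$ and a variable $y$ of homological degree $0$ we put
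\[
\Lambda_k=\Lambda\otimes k,\qquad \Lambda_k^+=\Lambda_k[y]/(y^2,zy)=\Lambda_k\oplus ky .
\]
\end{definition}

The words ``odd'' and ``even'' refer to the degrees in which classes will appear. We construct these classes using the following known results, in which $\TT$ is the circle group.

\textbf{(T1)} If a map of connective ring spectra is surjective on $\pi_0$ with nilpotent kernel, the cyclotomic trace identifies its relative $K$-theory with its relative $\TC$ \cite[Theorem 7.0.0.2]{DGM}.

\textbf{(T2)} For a connective cyclotomic spectrum $E$ there are fibre sequences
\[
\TC(E)\to E^{h\TT}\xrightarrow{\varphi-\mathrm{can}}(E^{t\TT})^\wedge,\qquad
\Sigma E_{h\TT}\xrightarrow{\mathrm{Nm}}E^{h\TT}\xrightarrow{\mathrm{can}}E^{t\TT},
\]
where $(-)^\wedge$ is profinite completion \cite[Corollaries 1.5 and I.4.3]{NS}. For a connective spectrum $F$ with $\TT$-action, $(F\otimes(\TT/C_w)_+)^{t\TT}\simeq\Sigma F^{tC_w}$. This spectrum is profinitely complete, being the limit of the spectra $\Sigma(\tau_{\leq i}F)^{tC_w}$, whose homotopy groups have finite exponent \cite[Lemma I.2.6]{NS}.

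\textbf{(T3)} The algebra $A(\Pi)$ of a pointed simplicial monoid $\Pi$ satisfies $\THH(A(\Pi))\simeq\THH(A)\otimes B^{\mathrm{cy}}(\Pi)$. A grading of $\Pi$ splits $B^{\mathrm{cy}}(\Pi)$ into a wedge, and the Frobenius $\varphi_p$ multiplies the grading by $p$; see \cite[Theorem 7.1]{HM1} and \cite{Speirs}. For the monoid of a polynomial ring in one variable, the summand of index $j\geq1$ is $(\TT/C_j)_+$.

\textbf{(T4)} The test rings are the algebras of $\Pi=\{0,1,x,\dots,x^{a-1}\}$ and of the square-zero monoid $\Pi=S^0\vee S^1$. Grading by powers of $z$ gives $B^{\mathrm{cy}}(\Pi)=\bigvee_{w\geq0}B_w$. For $w\geq1$ put
\[
q(w)=\begin{cases}2\lfloor (w-1)/a\rfloor&\text{if }\Lambda=\ZZ[x]/(x^a),\\ 2w-1&\text{if }\Lambda=\ZZ[\xi].\end{cases}
\]
In the odd case there is a complex representation $V$ of $\TT$ of real dimension $q(w)$ such that $B_w\simeq S^V\wedge(\TT/C_w)_+$ if $a\nmid w$, while $B_w$ is the cofibre of $S^V\wedge(\TT/C_{w/a})_+\to S^V\wedge(\TT/C_w)_+$ if $a\mid w$ \cite[Theorem B]{HM2}. In the even case the cyclic space $B_w$ is generated by the $(w-1)$-simplices $(S^1)^{\wedge w}$, all of whose faces are trivial. This gives the standard formula
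\[
B_w\simeq\TT_+\wedge_{C_w}\bigl(S^{\RR[C_w]-1}\wedge S^{\RR[C_w]}\bigr)\simeq\Sigma S^V\wedge(\TT/C_w)_+,
\]
where $V$ is the sum of the characters of $\TT$ of weights $1,\dots,w-1$. In both cases $B_w$ is $q(w)$-connective.

\textbf{(T5)} If $k$ is a perfect field and $V$ is a complex representation of $\TT$, then $(\THH(k)\otimes S^V)^{tC_w}$ has no homotopy in odd degrees. In characteristic zero it vanishes. In characteristic $p$ it is an even shift of $\THH(k)^{t\TT}/w$, and $\pi_*\THH(k)^{t\TT}$ is a Laurent polynomial ring over the Witt vectors of $k$ on a class of degree $2$; see \cite[Section IV.4]{NS} and \cite{Speirs}.

\section{Structural Lemmas}\label{sec:structural}

Put $G=\mathbb{G}_m$ and fix $n\geq1$. In this section $Y$ is a separated scheme with a $G$-action, covered by finitely many invariant affine open subsets. We write $K_n^G(Y)$ for the $K$-theory of perfect complexes on $[Y/G]$. It is a module over $\ZZ[t^{\pm1}]$, where $t$ is the character of weight one. The Thomason--Trobaugh localisation theorem holds for such stacks \cite{HK}: if $Z\subseteq Y$ is invariant and closed with quasi-compact complement, then
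\[
K_n^G(Y\text{ on }Z)\to K_n^G(Y)\to K_n^G(Y\setminus Z)
\]
is exact.

A \emph{weighted} dg ring is one with an additional $\ZZ$-grading, and its groups $K_n^G$ are formed from perfect weighted modules. If a dg ring $L$ is concentrated in weight zero, then $K_n^G(L)=K_n(L)[t^{\pm1}]$.

The first lemma is an equivariant form of an argument familiar from the fundamental theorem of $K$-theory.

\begin{lemma}\label{lemma: division}
The kernel of the forgetful map $K_n^G(Y)\to K_n(Y)$ is contained in $(1-t)K_n^G(Y)$.
\end{lemma}
\begin{proof}
Give the coordinate $u$ of $\mathbb{A}^1$ weight one. Let $p\colon Y\times\mathbb{A}^1\to Y$ be the projection and $i$ the zero section. Since $[(Y\times G)/G]=Y$, the forgetful map is $p^*$ followed by restriction to $u\neq0$. So if $\gamma$ is in its kernel, then $p^*\gamma$ comes from a class $\gamma'$ with support on $u=0$, and $\gamma=i^*\gamma'$.

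Let $E$ be a perfect complex supported on $u=0$. Locally on $Y$ it lies in the thick subcategory generated by $i_*\mathcal{O}_Y$, so $p_*E$ is perfect. There is a functorial cofibre sequence
\[
t\otimes p_*E\xrightarrow{\ u\ }p_*E\longrightarrow i^*E .
\]
By additivity, $\gamma=(1-t)p_*\gamma'$.
\end{proof}

For the next two lemmas, suppose we are given the following data:
\begin{itemize}
\item an invariant open subset $\Spec R\subseteq Y$, and a quasi-isomorphism of weighted dg rings $\widetilde R\to R$;
\item elements $f_1,\dots,f_s\in\widetilde R$ of homological degree $0$ and non-zero weights $d_1,\dots,d_s$, whose common zero locus in $\Spec R$ is closed in $Y$;
\item maps of weighted dg rings $L\xrightarrow{\phi}\cK\xrightarrow{\psi}L'$, where $\cK=\widetilde R[\theta_1,\dots,\theta_s]$ is the Koszul algebra with $\partial\theta_i=f_i$, and where $L$ and $L'$ are concentrated in weight zero.
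\end{itemize}
Restriction and extension of scalars define a $\ZZ[t^{\pm1}]$-linear map
\[
\rho\colon K_n^G(Y)\to K_n^G(R)\cong K_n^G(\widetilde R)\to K_n^G(\cK)\xrightarrow{\psi}K_n(L')[t^{\pm1}].
\]

\begin{lemma}\label{lemma: transfer}
For every $c\in K_n(L)$, the image of $\rho$ contains $\prod_i(1-t^{d_i})\cdot\psi\phi(c)$.
\end{lemma}
\begin{proof}
Restriction of scalars takes perfect weighted $\cK$-modules to perfect weighted $\widetilde R$-modules supported on the zero locus of the $f_i$. As this locus is closed in $Y$, these extend by zero to equivariant perfect complexes on $Y$. Let $\gamma\in K_n^G(Y)$ be the image of $\phi(c)\in K_n^G(\cK)$ under this functor.

The image of $\gamma$ in $K_n^G(\cK)$ is obtained from $\phi(c)$ by tensoring with the bimodule $\cK\otimes_{\widetilde R}\cK$. This bimodule is the exterior algebra over $\cK$ on the cycles $\delta_i=\theta_i\otimes1-1\otimes\theta_i$, which have homological degree $1$ and weight $d_i$. Filter it by the powers of the ideal $(\delta_1,\dots,\delta_s)$. The left and right actions of $\cK$ agree on the associated graded, which is therefore a sum of shifted and twisted copies of the diagonal bimodule, one for each monomial in the $\delta_i$. By additivity, $\gamma$ maps to $\prod_i(1-t^{d_i})\cdot\phi(c)$. Now apply $\psi$.
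\end{proof}

\begin{lemma}\label{lemma: criterion}
Let $\epsilon\colon Y\to Y$ be an equivariant idempotent, and let $C\subseteq K_n(L')$ be a subgroup such that $\rho\circ\epsilon^*$ takes values in $C[t^{\pm1}]$. If $\psi\phi(c)\notin C$ for some $c\in K_n(L)$, then $\epsilon^*$ is not the identity on $K_n(Y)$.
\end{lemma}
\begin{proof}
Suppose that it is the identity, and put $Q=(1-\epsilon^*)K_n^G(Y)$. Then $Q$ maps to zero in $K_n(Y)$, so $Q\subseteq(1-t)K_n^G(Y)$ by Lemma \ref{lemma: division}. Applying the idempotent $1-\epsilon^*$ gives $Q=(1-t)Q$.

Let $D=K_n(L')/C$ and let $\bar\rho\colon K_n^G(Y)\to D[t^{\pm1}]$ be induced by $\rho$. By hypothesis the image of $\bar\rho$ is $\bar\rho(Q)$, so its elements are divisible by all powers of $1-t$. For $d\neq0$, multiplying a non-zero element of $D[t^{\pm1}]$ by $1-t^d$ gives a non-zero element, and increases the difference between the highest and lowest exponents by $|d|$. Hence $\bar\rho=0$. The same observation shows that the element of Lemma \ref{lemma: transfer} is non-zero in $D[t^{\pm1}]$, a contradiction.
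\end{proof}

We now produce such data for $R=A[S]$, with $S$ as in section \ref{sec:preliminary}. Fix a homomorphism from $A$ to an algebraically closed field $k$. Write $R=P/I$ with $P=A[x_h\mid h\in H]$, and let $\fm=(x_h\mid h\in H)$. The ideal $I$ is spanned over $A$ by the binomials $x^\alpha-x^\beta$, where $\alpha$ and $\beta$ are distinct factorisations of the same element. In particular $I\subseteq\fm^2$. We take
\[
\widetilde R=[\,I/I^2\to P/I^2\,],
\]
a dg ring in homological degrees $1$ and $0$ which is quasi-isomorphic to $R$.

Given a subspace $W\subseteq M_\QQ$, choose $v\in N$ orthogonal to $W$ and to no element of $H\setminus W$, and give $x_h$ the weight $\langle h,v\rangle$. Let
\[
\cK_W=\widetilde R[\theta_h\mid h\in H\setminus W],\qquad\partial\theta_h=x_h .
\]
The ring $H_0(\cK_W)=R/(\chi^h\mid h\in H\setminus W)$ is concentrated in weight zero.

\begin{definition}
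Let $\Lambda$ be a test ring. We say that $W$ \emph{carries} $\Lambda$ if there is a quasi-isomorphism $L\to\Lambda$ such that $L\to\Lambda_k$ factors as $L\xrightarrow{\phi}\cK_W\xrightarrow{\psi}\Lambda_k$, where the outer rings are placed in weight zero, $\phi$ and $\psi$ are maps of weighted dg rings, and $\psi$ is $A$-linear. We say that $W$ \emph{carries} $\Lambda[y]$ if $L[y]\to\Lambda_k^+$ factors in the same way.
\end{definition}

For $\Lambda=\ZZ[x]/(x^a)$ we use the free dg ring $L=\ZZ[x,\eta]$ with $\partial\eta=x^a$. Every ring map $\Lambda\to H_0(\cK_W)$ lifts to a weighted map $L\to\cK_W$, and likewise for $\Lambda[y]$. So for odd test rings it is enough to factor through $H_0(\cK_W)$.

\begin{lemma}\label{lemma: carry}
Let $W\subseteq M_\QQ$ be a subspace.
\begin{enumerate}
\item[(a)] Let $h$, $a$ and $\beta$ be as in Lemma \ref{lemma: hilbert}(c). If $h\in W$ and $\supp\beta\not\subseteq W$, then $W$ carries $\Lambda=\ZZ[x]/(x^a)$. If moreover $W$ contains some $h'\in H\setminus\{h\}$, then $W$ carries $\Lambda[y]$.
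\item[(b)] Let $(\alpha,\beta)$ be a relation of degree $m$. If $m\in W$ and neither support is contained in $W$, then $W$ carries $\Lambda=\ZZ[\xi]$. If moreover $W$ contains some $h'\in H$, then $W$ carries $\Lambda[y]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We treat $\Lambda[y]$; for $\Lambda$, omit $y$ and $h'$ throughout.

(a) Since $\supp\beta\not\subseteq W$, we have $\chi^{ah}=0$ in $H_0(\cK_W)$. Define $\phi$ by $x\mapsto\chi^h$ and $y\mapsto\chi^{h'}$. Map $P$ to $\Lambda_k^+$ by sending $x_h$ to $x$, $x_{h'}$ to $y$, and the other variables to zero. The only monomials with non-zero image are $1,x_h,\dots,x_h^{a-1}$ and $x_{h'}$. Each is the unique factorisation of its degree, so none of them occurs in a binomial of $I$. The map therefore descends to $H_0(\cK_W)$, and this defines $\psi$.

(b) For $f\in I$, let $\ell(f)\in k$ be the image of the coefficient of $x^\alpha$ in $f$. The $A$-module $\fm I$ is spanned by binomials of $I$ whose two monomials share a variable. By the definition of a relation, $x^\alpha$ occurs in no such binomial. Hence $\ell(\fm I)=0$.

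Define $\psi$ on $P/I^2$ by sending $x_{h'}$ to $y$ and the other variables to zero, and on $I/I^2$ by $[f]\mapsto\ell(f)\xi$. This is multiplicative because $\ell(\fm I)=0$ and $y\xi=0$. It commutes with the differentials because $I\subseteq\fm^2$ and $y^2=0$. It preserves weights because $m,h'\in W$. Extend it to $\cK_W$ by $\theta_h\mapsto0$.

Choose $h_1\in\supp\alpha\setminus W$ and $h_2\in\supp\beta\setminus W$. Then
\[
\zeta=[x^\alpha-x^\beta]-\frac{x^\alpha}{x_{h_1}}\,\theta_{h_1}+\frac{x^\beta}{x_{h_2}}\,\theta_{h_2}
\]
is a cycle in $\cK_W$ of homological degree $1$ and weight zero, and $\psi(\zeta)=\xi$. Take $L=\Lambda$, and define $\phi$ by $\xi\mapsto\zeta$ and $y\mapsto x_{h'}$.
\end{proof}

\section{$K$-theory classes and test rings}\label{sec:test}

Since the ring $A$ is arbitrary, we need classes that are defined over $\ZZ$ and stay non-zero over the field $k$. We obtain them from the following lifting lemma.

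\begin{lemma}\label{lemma: lifting}
Let $E=\bigoplus_{j\geq1}E_j$ be a connective cyclotomic spectrum whose Frobenius maps are sums of maps $E_j\to E_{pj}^{tC_p}$. Suppose that each $E_j^{t\TT}$ is profinitely complete, that the connectivity of $E_j$ tends to infinity, and that $E_j$ is $(n-1)$-connective for $j\geq2$. Then the image of $\TC_n(E)\to\pi_nE_1^{h\TT}$ contains the image of $\mathrm{Nm}\colon\pi_{n-1}(E_1)_{h\TT}\to\pi_nE_1^{h\TT}$.
\end{lemma}
\begin{proof}
By the growth of connectivity, $E$ and $E_{h\TT}$ are the products of their summands, and hence so are $E^{h\TT}$ and $E^{t\TT}$. Frobenius strictly increases $j$. So, by (T2), $\TC(E)$ is the limit of the tower $\TC(E/E_{>j})$, whose $j$-th layer is the fibre $\Sigma(E_j)_{h\TT}$ of $\mathrm{can}\colon E_j^{h\TT}\to E_j^{t\TT}$. For $j\geq2$ this layer has $\pi_{n-1}=0$. The maps in the tower are thus surjective on $\pi_n$, and so is $\TC(E)\to\Sigma(E_1)_{h\TT}$.
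\end{proof}

\begin{lemma}\label{lemma: classes}
Let $\Lambda$ be a test ring and $k$ a perfect field.
\begin{enumerate}
\item[(a)] If $n\geq1$ has the parity of $\Lambda$, there is a class in $K_n(\Lambda)$ whose image in $K_n(\Lambda_k)$ does not come from $K_n(k)$.
\item[(b)] If $n\geq2$ has the opposite parity, there is a class in $K_n(\Lambda[y])$ whose image in $K_n(\Lambda_k^+)$ does not come from $K_n(\Lambda_k)$.
\item[(c)] In both cases there is a class in $K_n(\Lambda[y])$ whose image in $K_n(\Lambda_k[y])$ does not come from $K_n(\Lambda_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $q=n-1$ in (a) and $q=n-2$ in (b). If $\Lambda=\ZZ[x]/(x^a)$, then $q=2r$ with $r\geq0$, and we take $w=ar+1$. If $\Lambda=\ZZ[\xi]$, then $q=2r-1$ with $r\geq1$, and we take $w=r$. By (T4), in both cases $q(w)=q$ and
\[
B_w\simeq\Sigma^{q-\dim_\RR V}S^V\wedge(\TT/C_w)_+
\]
for a complex representation $V$.

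(a) Let $E_j=\THH(\ZZ)\otimes B_{jw}$. By (T2)--(T4), Lemma \ref{lemma: lifting} applies to $E=\bigoplus_j E_j$, and $E$ maps as a cyclotomic spectrum to the relative $\THH$ of $\Lambda\to\ZZ$. By (T1) we obtain $c\in K_n(\Lambda)$ whose trace in $\pi_n\THH(\Lambda)^{h\TT}$ has as its $w$-th component the norm of a generator of $\pi_q(E_1)_{h\TT}=\ZZ$.

Put $F=\THH(k)\otimes B_w$. The generator has non-zero image in $\pi_qF_{h\TT}=k$. The norm is injective on this group, since
\[
\pi_{q+2}F^{t\TT}=\pi_{\dim_\RR V+1}\bigl(\THH(k)\otimes S^V\bigr)^{tC_w}=0
\]
by (T2) and (T5). So the image of $c$ in $K_n(\Lambda_k)$ has a trace with non-zero $w$-th component. As $w>0$, it does not come from $K_n(k)$.

(b) Suppose first that $q>0$. Then $q(jw)\geq q+1=n-1$ for $j\geq2$. Hence Lemma \ref{lemma: lifting} applies to the summands
\[
E_j=\THH(\ZZ)\otimes B_{jw}\otimes(\TT/C_j)_+
\]
of the relative $\THH$ of $\Lambda[y]\to\ZZ[y]$. Note that $E_j$ has degree $j$ in $y$.

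For a graded ring spectrum $U=U_0\oplus U_1\oplus\cdots$, the degree one part of the cyclic bar construction is the free cyclic object on $U_1\otimes U_0^{\otimes\bullet}$. The degree one part of $\THH(U)$ is therefore $\TT_+\otimes\THH(U_0;U_1)$, and the norm identifies its homotopy fixed points with $\Sigma\THH(U_0;U_1)$, naturally in $U$. In degree one in $y$, the map $\Lambda[y]\to\Lambda_k^+$ thus induces the evident map $\Sigma\THH(\Lambda)\to\Sigma\THH(\Lambda_k;k)$ on homotopy fixed points. By Lemma \ref{lemma: lifting} and (T1), it is enough to show that
\[
\pi_{q+1}(\THH(\ZZ)\otimes B_w)\longrightarrow\THH_{q+1}(\Lambda_k;k)\longrightarrow\HH_{q+1}(\Lambda_k/k;k)
\]
is non-zero.

This composite factors through $\widetilde H_{q+1}(B_w)$, which is the $w$-th summand of $\HH_{q+1}(\Lambda/\ZZ)$. The map to $\widetilde H_{q+1}(B_w)$ is onto, because $\THH(\ZZ)\to\ZZ$ has a section as a map of spectra. If $\Lambda=\ZZ[x]/(x^a)$, the periodic bimodule resolution computes $\HH_*(\Lambda/\ZZ)$ by the complex
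\[
\Lambda\xleftarrow{\ 0\ }\Lambda\xleftarrow{ax^{a-1}}\Lambda\xleftarrow{\ 0\ }\cdots .
\]
Its basis element in homological degree $2r+1$ is a cycle in the summand $w=ar+1$, and it maps to a generator of $\HH_{2r+1}(\Lambda_k/k;k)=k$. If $\Lambda=\ZZ[\xi]$, the Hochschild cycle $1\otimes\xi^{\otimes r}$ lies in the summand $w=r$ and maps to a generator of $\HH_{2r}(\Lambda_k/k;k)=k$.

If $q=0$, then $n=2$ and $\Lambda=\ZZ[x]/(x^a)$. Since $1-xy$ is a unit, there is a Dennis--Stein symbol $\langle x,y\rangle\in K_2(\Lambda[y])$. The ring $\Lambda_k^+$ is local, and the presentation of its $K_2$ by such symbols \cite[III.5.11.1]{Kbook} gives the usual homomorphism
\[
K_2(\Lambda_k^+)\to\Omega^2_{\Lambda_k^+/k},\qquad\langle f,g\rangle\mapsto\frac{df\wedge dg}{1-fg}.
\]
It kills the image of $K_2(\Lambda_k)$, as $\Omega^2_{\Lambda_k/k}=0$. It sends $\langle x,y\rangle$ to $dx\wedge dy$, which is non-zero because $x$ and $y$ form a basis of the cotangent space.

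(c) In case (b) the same class works. In case (a) we use the Swan--Weibel homotopy $\nu\colon\Lambda\to\Lambda[y]$, $z\mapsto zy$. Over $k$, the class $\nu(c)$ specialises at $y=1$ to the image of $c$, and at $y=0$ to a class coming from $K_n(k)$. The two specialisations differ, so the image of $\nu(c)$ does not come from $K_n(\Lambda_k)$.
\end{proof}

\section{$NK$-groups and singular fans}\label{sec:fans}

In this section $W$ is a line, chosen so that the zero locus in Lemma \ref{lemma: transfer} is a closed orbit. This is what allows us to treat varieties that are not affine.

\begin{proof}[Proof of Theorem \ref{thm:NK-intro}]
Faces of smooth cones are smooth, so some maximal cone $\sigma\in\Delta$ is not smooth. Let $N_\sigma$ be the intersection of $N$ with the span of $\sigma$, and let $S$ be the monoid of the full-dimensional cone $(\sigma,N_\sigma)$. A choice of complement to $N_\sigma$ identifies the chart of $\sigma$ in $X=X_A(\Delta)$ with $\Spec A'[S]$, where $A'=A[\sigma^\perp\cap M]$. Choose a homomorphism from $A'$ to an algebraically closed field $k$. We use the constructions of section \ref{sec:structural} for $A'[S]$.

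\textbf{Case (a)} Some $h\in H$ is not extremal. This is so whenever $\sigma$ is simplicial, because the extremal elements are then linearly independent and $S$ is not free. By Lemmas \ref{lemma: hilbert} and \ref{lemma: carry}(a), the line $W=\QQ h$ carries an odd test ring $\Lambda$.

\textbf{Case (b)} All elements of $H$ are extremal. Take a relation of degree $m$ as in Lemma \ref{lemma: hilbert}(b). The line $W=\QQ m$ contains no element of $H$, so it carries the even test ring $\Lambda$ by Lemma \ref{lemma: carry}(b).

In both cases $\chi^{h'}$ is nilpotent in $H_0(\cK_W)$ for every $h'\in H$. The zero locus of the $\chi^{h'}$ with $h'\notin W$ is therefore the complement in $X$ of the open subscheme $X_A(\Delta\setminus\{\sigma\})$. In particular it is closed in $X$.

Let $G$ act on $X$ through the cocharacter $v\in N_\sigma$ chosen for $W$, and on $Y=X\times\Spec\ZZ[y]$ through the first factor. Adjoining $y$ in weight zero gives maps
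\[
L[y]\longrightarrow\cK_W[y]\longrightarrow\Lambda_k[y].
\]
Let $\epsilon\colon Y\to Y$ be the retraction onto $y=0$. Classes in the image of $\epsilon^*$ are pulled back from $X$, so $\rho\circ\epsilon^*$ takes values in $C[t^{\pm1}]$, where $C$ is the image of $K_n(\Lambda_k)$ in $K_n(\Lambda_k[y])$. Lemma \ref{lemma: classes}(c) provides a class in $K_n(L[y])=K_n(\Lambda[y])$ whose image is not in $C$. It does so for all $n\geq2$, and also for $n=1$ in Case (a). By Lemma \ref{lemma: criterion}, $\epsilon^*$ is not the identity on $K_n(X\times\mathbb{A}^1)$. That is, $NK_n(X)\neq0$.
\end{proof}

For affine varieties the theorem extends to singularities that are only locally toric.

\begin{corollary}
Let $Z$ be an affine variety over an algebraically closed field, each of whose closed points has an \'etale neighbourhood in common with a point of a toric variety. If $NK_n(Z)=0$ for one $n\geq2$, then $Z$ is smooth.
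\end{corollary}
\begin{proof}
By van der Kallen \cite{vdK}, $NK_n$ is an \'etale sheaf on reduced affine schemes of finite type, and its vanishing on such a scheme is inherited by all affine schemes \'etale over it. Suppose that a closed point of $Z$ corresponds to a point $x$ of a toric variety, lying in the orbit of the cone $\sigma$. As \'etale maps are open, the sheaf $NK_n$ vanishes on a Zariski neighbourhood of $x$. The translates of this neighbourhood under the torus cover the affine chart $U_\sigma$. So $NK_n(U_\sigma)=0$, and $\sigma$ is smooth by Theorem \ref{thm:NK-intro}.
\end{proof}

\section{$K$-groups and non-free monoids}\label{sec:monoids}

Let $S$ be as in Theorem \ref{thm:K-intro}, and write $\widetilde K_n(A[S])=K_n(A[S])/K_n(A)$. There is no longer an extra variable $y$ at our disposal, so to reach both parities we must find one inside $S$. For this we allow $W$ to be a plane. We first prove non-vanishing for even $n$, for odd $n\geq3$ and for $n=1$, and then compute the exceptional cases. Throughout, $A$ is a non-zero ring with a map to an algebraically closed field $k$.

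\begin{lemma}\label{lemma: affine criterion}
Let $\Lambda$ be a test ring. Suppose that some $W$ carries $\Lambda$ and $n\geq1$ has the parity of $\Lambda$, or that some $W$ carries $\Lambda[y]$ and $n\geq2$ has the opposite parity. Then $\widetilde K_n(A[S])\neq0$.
\end{lemma}
\begin{proof}
Let $\epsilon$ be the retraction of $Y=\Spec A[S]$ onto its vertex $\Spec A$. Since $\psi$ is $A$-linear, $\rho\circ\epsilon^*$ takes values in $C[t^{\pm1}]$, where $C$ is the image of $K_n(k)$. Apply Lemma \ref{lemma: criterion} to the class of Lemma \ref{lemma: classes}(a) or (b).
\end{proof}

\begin{lemma}\label{lemma: even}
If $n\geq2$ is even and $S$ is not the monoid of a surface $x_1x_2=x_3^a$, then $\widetilde K_n(A[S])\neq0$.
\end{lemma}
\begin{proof}
We verify the hypothesis of Lemma \ref{lemma: affine criterion}. If all elements of $H$ are extremal, then a line carries $\ZZ[\xi]$, as in Case (b) of section \ref{sec:fans}. So let $h$ be non-extremal, with $a$ and $\beta$ as in Lemma \ref{lemma: hilbert}(c).

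Suppose that $\rank M\geq3$. Pick $h''\in\supp\beta$, and then $h'\in H$ outside the plane spanned by $h$ and $h''$. The plane $W$ spanned by $h$ and $h'$ does not contain $h''$. By Lemma \ref{lemma: carry}(a) it carries $\Lambda[y]$ for $\Lambda=\ZZ[x]/(x^a)$.

Suppose that $\rank M=2$. The elements of $H$ can be listed as $h_0,\dots,h_{l+1}$, with $h_{i-1}+h_{i+1}=a_ih_i$ and $a_i\geq2$ for $1\leq i\leq l$ \cite[Section 2.6]{Fulton}. If $l=0$ then $S$ is free, and $l=1$ is the excluded case. So $l\geq2$, and adding the first two equations gives
\[
m=h_0+h_3=(a_1-1)h_1+(a_2-1)h_2 .
\]
As $h_0$ and $h_3$ are irreducible, no other factorisation of $m$ involves either of them. So this is a relation. Neither support lies on a line, and hence $W=\QQ m$ carries $\ZZ[\xi]$ by Lemma \ref{lemma: carry}(b).
\end{proof}

\begin{lemma}\label{lemma: odd}
If $n\geq3$ is odd and $S$ is not the monoid of the threefold $x_1x_2=x_3x_4$, then $\widetilde K_n(A[S])\neq0$.
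\end{lemma}
\begin{proof}
We again use Lemma \ref{lemma: affine criterion}. If some $h\in H$ is not extremal, then $\QQ h$ carries an odd test ring. So suppose that all are extremal, and take a relation $(\alpha,\beta)$ of minimal degree $m$ as in Lemma \ref{lemma: hilbert}(b). Its supports are disjoint and have at least two elements each, so $|H|\geq4$.

If $|H|\geq5$, we can choose $h'\in H$ such that both $\supp\alpha\cup\{h'\}$ and $\supp\beta\cup\{h'\}$ have at least three elements. By Lemma \ref{lemma: hilbert}(a), the plane $W$ spanned by $m$ and $h'$ contains neither support. By Lemma \ref{lemma: carry}(b) it carries $\ZZ[\xi][y]$.

If $|H|=4$, the relation reads $a_1h_1+a_2h_2=a_3h_3+a_4h_4$. The four elements are dependent and do not lie in a plane, so $\rank M=3$. The lattice of linear relations among them thus has rank one, and by the minimality of $m$ it is generated by $\alpha-\beta$. Hence
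\[
A[S]=A[x_1,\dots,x_4]/(x_1^{a_1}x_2^{a_2}-x_3^{a_3}x_4^{a_4}).
\]
By assumption some exponent is at least $2$, say $a_1\geq2$. Let $W$ be spanned by $h_1$ and $h_2$, so that $H_0(\cK_W)=A[x_1,x_2]/(x_1^{a_1}x_2^{a_2})$. There are ring maps
\[
\ZZ[x]/(x^{a_1})\longrightarrow H_0(\cK_W)\longrightarrow k[x]/(x^{a_1}),
\]
the first given by $x\mapsto x_1x_2^{a_2}$ and the second by $x_1\mapsto x$, $x_2\mapsto1$. They show that $W$ carries an odd test ring.
\end{proof}

\begin{lemma}\label{lemma: one}
Suppose that, for some $m\in S$, the span of $\{h\in H\mid h\leq m\}$ does not contain $\Gamma(m)$. Then $\widetilde K_1(A[S])\neq0$.
\end{lemma}
\begin{proof}
Let $W\subseteq M_\QQ$ be spanned by these elements. There is some $h'\in H\cap\Gamma(m)$ outside $W$. Since $m$ is in the relative interior of $\Gamma(m)$, we have $h'\leq am$ for large $a$, so $\chi^{am}=0$ in $H_0(\cK_W)$. On the other hand, no element of $H\setminus W$ divides $m$, so $\chi^m$ is non-zero in $L'=H_0(\cK_W)\otimes_Ak$.

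Lift the map $\ZZ[x]/(x^a)\to H_0(\cK_W)$, $x\mapsto\chi^m$, to $\phi\colon\ZZ[x,\eta]\to\cK_W$, and let $\psi\colon\cK_W\to L'$ be the natural map. The class of the unit $1+x$ is sent to that of $1+\chi^m$. Taking determinants shows that this class does not come from $K_1(k)$. Now apply Lemma \ref{lemma: criterion} as in the proof of Lemma \ref{lemma: affine criterion}.
\end{proof}

The remaining computation is an application of the work of Corti\~nas, Haesemeyer, Walker and Weibel, who treated the surface $x_1x_2=x_3^2$ in \cite{CHWW-cones}.

\begin{lemma}\label{lemma: exceptions}
In cases (i)--(iii) of Theorem \ref{thm:K-intro}, $\widetilde K_n(\QQ[S])=0$.
\end{lemma}
\begin{proof}
Let $R=\QQ[S]$, and let $\mathcal{C}$ be the cone of the map from the Hochschild complex of $R$ to its $cdh$-fibrant version. As $R$ is positively graded, \cite[(1.3) and Lemma 1.7]{CHWW-cones} give
\begin{equation}\label{eq: splitting}
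H_n(\mathcal{C})\cong\widetilde K_n(R)\oplus\widetilde K_{n-1}(R).
\end{equation}
By \cite[Theorem 4.1]{CHWW-toric}, the $cdh$-cohomology of $\Omega^i$ on $\Spec R$ is Danilov's module $\dani^i$, placed in degree zero. This module is the reflexive hull of $\Omega_R^i$, and its component in degree $m\in S$ is the $i$-th exterior power of the rational span of $\Gamma(m)\cap M$ \cite[Section 4]{Danilov}. Writing $L\Omega^i_R$ for the derived exterior powers of the cotangent complex, the Hodge decomposition gives
\[
\mathcal{C}\simeq\bigoplus_{i\geq0}\Cone\bigl(L\Omega^i_R\to\dani^i\bigr)[i].
\]
In particular $H_0(\mathcal{C})=0$, so $\widetilde K_0(R)=0$ and $\widetilde K_1(R)\cong\coker(\Omega^1_R\to\dani^1)$. In degree $m$, the module $\Omega_R^1$ is spanned by the forms $\chi^{m-h}d\chi^h$ with $h\in H$ and $h\leq m$, and such a form maps to $h$. This proves case (i).

In cases (ii) and (iii), $R=P/(g)$ with $P$ a polynomial ring in $e=3$ or $e=4$ variables, respectively. The partial derivatives of $g$ form a regular sequence and generate an ideal containing $g$. Let $J$ be the quotient of $P$ by this ideal; it is finite-dimensional. The complex $D^j=\Omega_P^j\otimes_PR$, with differential $dg\wedge-$, then has cohomology $J$ for $j=e-1$ and $j=e$, and is exact elsewhere.

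The complex $L\Omega_R^i$ is $[D^0\to\dots\to D^i]$, with $D^i$ in degree zero. The module $Z^{i+1}=\ker(D^{i+1}\to D^{i+2})$ is reflexive, and $dg\wedge-\colon\Omega_R^i\to Z^{i+1}$ is an isomorphism away from the vertex. So $\dani^i=Z^{i+1}$, and the $i$-th cone is $[D^0\to\dots\to D^i\to Z^{i+1}]$. It contributes $H^j(D)$ to $H_{2i+1-j}(\mathcal{C})$ for each $j\leq i+1$. Thus $j=e-1$ gives one copy of $J$ in each of the degrees $e-2,e,e+2,\dots$, and $j=e$ gives one in each of the degrees $e-1,e+1,\dots$.

Hence $H_n(\mathcal{C})$ is zero for $n<e-2$ and is $J$ for $n\geq e-2$. Counting dimensions in \eqref{eq: splitting} inductively, we find for $n\geq1$ that $\widetilde K_n(R)\cong J$ if $n\equiv e\pmod 2$, and that $\widetilde K_n(R)=0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K-intro}]
The first assertion is Lemmas \ref{lemma: even}, \ref{lemma: odd} and \ref{lemma: one}. The second is Lemma \ref{lemma: exceptions}, since $K_n(A)\to K_n(A[S])$ is always split injective.
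\end{proof}

\begin{remark}
For the threefold $x_1x_2=x_3x_4$ over $\QQ$, Theorem 1.4 in the arXiv version of \cite{KS} states that $\widetilde K_n=0$ for all $n\geq5$. For even $n$ this conflicts with Theorem \ref{thm:K-intro}. The proof of Lemma \ref{lemma: exceptions}, which is independent of sections \ref{sec:structural} and \ref{sec:test}, gives $\widetilde K_n\cong\QQ$ for every even $n\geq2$, in agreement with our theorem. The result of \cite{KS} on $K_1$ is not affected.
\end{remark}

\end{document}
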